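\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newenvironment{pf}{\noindent{\bf Proof}: }{\hfill\rule{1mm}{3mm}\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\kk}{\mathbf k}
\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{\tilde{\mathfrak g}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

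\title{Binary nonlinearization of AKNS hierarchies\\ in arbitrary representations of simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The binary Bargmann symmetry constraint is studied for the AKNS hierarchy of any simple Lie algebra, with Lax pairs in any finite dimensional representations. The nonlinearized spatial system and the temporal systems under its control are proved to be Liouville integrable, with polynomial integrals of motion, for any number of eigenvalues. The spectral invariants of the Lax matrix are in general too few, and the missing integrals are constructed from covariants of the eigenfunctions. For ${\rm sl}(2)$ they are invariants and resultants of binary forms.
\end{abstract}

\section{Introduction}

The nonlinearization of Lax pairs splits a soliton equation into two commuting finite dimensional Hamiltonian systems by expressing the potential through eigenfunctions. It goes back to Cao \cite{Cao}, and its binary form, which also uses adjoint eigenfunctions, to Ma and Strampp \cite{MS}. A central problem of the theory is the Liouville integrability of the resulting systems.

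These systems depend on the representation in which the Lax pair is written. Ma, Fuchssteiner and Oevel \cite{MFO} nonlinearized the AKNS hierarchy in the three dimensional representation of ${\rm sl}(2)$. Their preprint proves integrability for $N=1,2$ eigenvalues, and the abstract of the journal version reports it without this restriction. Ma and Zhou \cite{MZ} proved integrability for all $N$ for the $n\times n$ AKNS spectral problem, that is, for the vector representation of ${\rm gl}(n)$. The underlying moment maps into loop algebras are those of Adams, Harnad and Previato \cite{AHP}.

In these works the integrals are spectral invariants of a Lax matrix, together with the products $\psi_j^T\phi_j$ of adjoint eigenfunctions and eigenfunctions. For a Lie algebra $\g$ at most $N(\dim\g+1)$ such functions are independent, whereas a representation $W$ requires $N\dim W$ integrals. For ${\rm sl}(2)$ they fall short as soon as $\dim W\ge4$. Every invariant of a pair $(\phi_j,\psi_j)$ is a further integral, but these invariants are not in involution. Selecting enough involutive polynomials among them is an instance of the Mishchenko--Fomenko problem of passing from noncommutative to Liouville integrability within a given class of functions; see Bolsinov and Jovanovi\'c \cite{BJ1}. Solutions are known for coisotropic actions \cite{VY} and for the cotangent bundles of various homogeneous spaces \cite{Thimm,BJ2,JSV}.

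The present paper solves this selection problem for every representation of every simple Lie algebra (Theorem \ref{complete}). As a result, all the corresponding nonlinearized systems are Liouville integrable with polynomial integrals, over $\C$ and for every real form (Theorem \ref{main}). The main device is to shift the moment map along a covariant of the eigenfunction. It builds on the argument shift of Manakov \cite{Man} and Mishchenko and Fomenko \cite{MF}. Shifts depending on a point of a representation space occur in Sadetov's construction \cite{Bol}, and covariants are used in \cite{PY1} to obtain Casimir functions of semidirect products. Three exceptional representations are treated by Thimm's method of chains of subalgebras \cite{Thimm}. The proof uses the known classification of generic stabilizers.

Section 2 recalls the hierarchy, and Section 3 describes its binary nonlinearization. Section 4 proves a residue formula, which replaces the usual computation of Jacobians. The additional integrals are constructed in Section 5. Section 6 contains the integrability theorem, its explicit form for ${\rm sl}(2)$ and the involutive solutions. Section 7 is devoted to remarks.

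\section{Lax pairs for generalized AKNS equations}

Let $\g$ be a complex simple Lie algebra, $G$ its simply connected group and $(\cdot,\cdot)$ a nonzero multiple of the Killing form. We write $I(\g)$ for the algebra of invariant polynomials on $\g$, and $X_{\mathfrak a}$ for the orthogonal projection of $X$ to a nondegenerate subspace $\mathfrak a$. Fix a Cartan subalgebra $\ft$ and a regular element $J\in\ft$, and put $\fm=\ft^\perp$. A representation $\rho$ on a space $W$ gives the spectral problem and its adjoint
\begin{equation}
\phi_x=\rho(U)\phi,\quad \psi_x=-\rho(U)^T\psi,\qquad U=\la J+u,\quad u\in\fm,
\label{sp}
\end{equation}
where $\phi\in W$ and $\psi\in W^*$.

Following \cite{DS}, there is a unique series $T=\exp\sum_{i\ge1}T_i\la^{-i}$ with $T_i\in\fm$ such that
\begin{equation}
T^{-1}UT-T^{-1}T_x\ \text{ has coefficients in }\ft.
\label{dress}
\end{equation}
Indeed, the terms of order $\la^{1-i}$ determine $[J,T_i]$ recursively as a differential polynomial in $u$, starting with $[T_1,J]=u$. For $h\in\ft$ and $n\ge0$ set
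\[
V_h=ThT^{-1}=\sum_{i\ge0}V_{h,i}\la^{-i},\qquad V_h^{(n)}=(\la^nV_h)_+,
\]
where $+$ denotes the polynomial part. We have $V_{h,x}=[U,V_h]$. Hence the zero curvature equation for (\ref{sp}) and
\begin{equation}
\phi_t=\rho(V_h^{(n)})\phi,\quad \psi_t=-\rho(V_h^{(n)})^T\psi
\label{tp}
\end{equation}
is the generalized AKNS equation
\begin{equation}
u_t=K_{h,n}=[J,V_{h,n+1}].
\label{akns}
\end{equation}
The usual AKNS hierarchy corresponds to $\g={\rm sl}(2)$ and $J=h={\rm diag}(-1,1)$. The representations of dimensions two and three then give the Lax pairs of \cite{MS} and \cite{MFO}.

\section{Binary nonlinearization in arbitrary representations}

We equip $W\oplus W^*$ with the symplectic form $\Omega=d(\psi^Td\phi)$ and the Poisson bracket
\[
\{F,F'\}=\frac{\partial F}{\partial\phi}\cdot\frac{\partial F'}{\partial\psi}-\frac{\partial F}{\partial\psi}\cdot\frac{\partial F'}{\partial\phi}.
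\]
The moment map $S=S(\phi,\psi)\in\g$ is defined by
\begin{equation}
(S,A)=\psi^T\rho(A)\phi,\qquad A\in\g.
\label{moment}
\end{equation}
It is $G$-equivariant and satisfies $\{(S,A),(S,A')\}=(S,[A,A'])$. Its components commute with all $G$-invariant functions. The variational derivative $\de\la/\de u$ is a constant multiple of $S_{\fm}$ \cite{MS,MFO}.

Take distinct eigenvalues $\la_1,\dots,\la_N$ and representations $\rho_j$ on spaces $W_j$, with eigenfunctions $\phi_j$, adjoint eigenfunctions $\psi_j$ and moment maps $S_j$. The phase space is
\[
M=\bigoplus_{j=1}^N(W_j\oplus W_j^*),\qquad \dim M=2\ell,\quad \ell=\sum_{j=1}^N\dim W_j.
\]
As in \cite{MZ}, choose a regular $\Gamma\in\ft$ and impose the Bargmann symmetry constraint
\begin{equation}
K_{\Gamma,0}=[\Gamma,u]=\Bigl[J,\sum_{j=1}^NS_j\Bigr].
\label{barg}
\end{equation}
The nonzero weights $\mu_j$ of \cite{MFO,MZ} have been absorbed into $\psi_j$. Repeated eigenvalues are covered by taking direct sums of representations. The constraint has a unique solution $u=\tilde u\in\fm$, which gives the nonlinearized spatial system
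\begin{equation}
\phi_{jx}=\rho_j(\la_jJ+\tilde u)\phi_j,\quad \psi_{jx}=-\rho_j(\la_jJ+\tilde u)^T\psi_j,\qquad 1\le j\le N.
\label{nx}
\end{equation}
Substituting $\tilde u$ into (\ref{tp}) and eliminating the $x$-derivatives by (\ref{nx}), we get the controlled temporal systems
\begin{equation}
\phi_{jt}=\rho_j\bigl(V_h^{(n)}(\tilde u,\la_j)\bigr)\phi_j,\quad
\psi_{jt}=-\rho_j\bigl(V_h^{(n)}(\tilde u,\la_j)\bigr)^T\psi_j.
\label{nt}
\end{equation}

We need three known involutive families \cite{MF,RS,PY2}. Let $\theta$ be an automorphism of $\g$ of order $m$ and put $\zeta=e^{2\pi i/m}$. Write $\g=\bigoplus\g_i$, with $\theta=\zeta^i$ on $\g_i$, and $X(s)=\sum_{i=0}^{m-1}s^iX_i$ for $X=\sum X_i$. Expansion in $s=1/\la$ gives
\begin{equation}
\sum_{k=0}^{m-1}\frac{\theta^{-k}X}{\la-\zeta^k}=\frac{ms}{1-s^m}X(s).
\label{cyc}
\end{equation}

\begin{Le}\label{inv}
As $f$ ranges over $I(\g)$ and $\la$ or $s$ varies, each of the following families is in involution for the Lie--Poisson bracket:

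(i) $f\bigl(a+\sum_jY_j/(\la-\la_j)\bigr)$ on $\g^N$, for any fixed $a\in\g$;

(ii) $f(X+sa)$ on $\g_0$, for any fixed $a\in\g_1$;

(iii) the $\g_0$-invariant functions $f(X(s))$ on $\g$.
\end{Le}
\begin{pf}
In (i), denote the argument by $L(\la)$ and put $A=\nabla f(L(\la))$, $A'=\nabla f'(L(\nu))$. The bracket equals $(L(\la)-L(\nu),[A,A'])/(\nu-\la)$. It vanishes because $[A,L(\la)]=[A',L(\nu)]=0$.

Suppose next that an orthogonal automorphism $\sigma$ of finite order preserves an involutive algebra of polynomials. Averaging a polynomial over $\sigma$ does not change its restriction to the fixed subalgebra, and makes its gradient there lie in that subalgebra. The restrictions are therefore in involution.

For (ii), apply this to (i) with $N=1$ and $\sigma=\theta$. For (iii), take $a=0$, $\la_k=\zeta^k$ and $(\sigma Y)_k=\theta Y_{k+1}$, with $k$ modulo $m$. This $\sigma$ replaces $L(\la)$ by $\zeta\theta L(\zeta\la)$, and its fixed points are $Y_k=\theta^{-k}X$. Now use (\ref{cyc}).
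\end{pf}

Introduce the Lax matrix
\begin{equation}
L(\la)=\Gamma+\sum_{j=1}^N\frac{S_j}{\la-\la_j}.
\label{lax}
\end{equation}
Let $\cG$ be the algebra generated by the coefficients of $f(L(\la))$ at $\la=\infty$, for $f\in I(\g)$. It is involutive by Lemma \ref{inv}(i). Since $\Gamma$ is regular, we can write uniquely
\[
L=\hat TD\hat T^{-1},\qquad \hat T=\exp\sum_{i\ge1}\hat T_i\la^{-i},\quad D=\Gamma+\sum_{i\ge1}D_i\la^{-i},\quad \hat T_i\in\fm,\ D_i\in\ft.
\]

\begin{thm}\label{ham}
The polynomials $H_{h,n}=(h,D_{n+1})$ belong to $\cG$. The systems (\ref{nx}) and (\ref{nt}) are Hamiltonian, with Hamiltonians $H_{J,1}$ and $H_{h,n}$.
\end{thm}
\begin{pf}
We have $f(L)=f(D)$, and the basic invariants are local coordinates on $\ft$ at $\Gamma$. Thus the components of the $D_i$ lie in $\cG$.

Put $\hat V_h=\hat Th\hat T^{-1}$. Since $[h,D]=0$, we have $(h,dD)=(\hat V_h,dL)$. The coefficient of $\la^{-n-1}$ in this identity is
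\[
dH_{h,n}=\sum_j\bigl(\hat V_h^{(n)}(\la_j),dS_j\bigr),\qquad \hat V_h^{(n)}=(\la^n\hat V_h)_+.
\]
So the flow of $H_{h,n}$ is (\ref{nt}) with $\hat V_h$ in place of $V_h$. From $\sum S_j=[\hat T_1,\Gamma]+D_1$ we get $\tilde u=[\hat T_1,J]$. Hence $\hat V_J^{(1)}=\la J+\tilde u$, and the flow of $H_{J,1}$ is (\ref{nx}).

Along (\ref{nx}), the constraint gives
\[
L_x=[U,L-\Gamma]-\Bigl[J,\sum S_j\Bigr]=[U,L].
\]
Therefore $A=\hat T^{-1}U\hat T-\hat T^{-1}\hat T_x$ satisfies $D_x=[A,D]$, which forces $A_{\fm}=0$. By the uniqueness in (\ref{dress}), $\hat T=T$ and $\hat V_h=V_h$ on solutions of (\ref{nx}).
\end{pf}

\section{A residue formula}

We shall obtain the independence of the integrals from the isotropy of their level sets. Results of this type are known for Hitchin systems \cite{Mar,Gin,BKV}. We prove a version with no regularity assumption, since our matrices often lie on singular orbits. In this section $\g$ may be the Lie algebra of any connected reductive group $G$, with a nondegenerate invariant form.

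Let $\F$ be an algebraically closed extension of $\C$ with two commuting $\C$-linear derivations $\de_1,\de_2$. By a one-form we mean a pair $\alpha=(\alpha_1,\alpha_2)$, and we put
\[
da=(\de_1a,\de_2a),\qquad d\alpha=\de_1\alpha_2-\de_2\alpha_1.
\]
In the application, $\F$ is the algebraic closure of the function field of a level set, and $\de_1,\de_2$ are the partial derivatives with respect to two members of a transcendence basis. A two-form on the level set vanishes if it vanishes on all such pairs.

For $p\in\F\cup\{\infty\}$ let $\K_p$ be the algebraically closed field of Puiseux series over $\F$ in $z=\la-p$, or in $z=1/\la$ if $p=\infty$. Extend the derivations termwise, with $\de_i\la=0$. Thus $dz=0$ for $p\in\C\cup\{\infty\}$, and $dz=-dp$ otherwise. Both derivations vanish on the algebraic closure $\kk$ of $\C(\la)$ in $\K_p$.

Call $X\in\g(\K_p)$ {\em isospectral} if $f(X)\in\kk$ for all $f\in I(\g)$. For $X\in\g(\F)$ this means $f(X)\in\C$. Each level set of $I(\g)$ consists of finitely many orbits, so an isospectral element has the form $\Ad_g\gamma$ with $g\in G(\K_p)$ and $\gamma\in\g(\kk)$. The linear equations $\de_iX=[A_i,X]$ are therefore solvable, and we set
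\[
\omega(X)=(X,[A_2,A_1]).
\]
This is the Kirillov--Kostant form, and it does not depend on the choice of the $A_i$. If $X$ is defined over $\F$ or $\F(\la)$, then so is $\omega(X)$. We have
\begin{equation}
\omega(cX)=c\,\omega(X)\quad(c\in\kk),\qquad \omega(\Ad_gX)=\omega(X)+d(X,g^{-1}dg).
\label{gauge}
\end{equation}
For $X\in\g(\kk)$ the second identity is the Maurer--Cartan equation, and the general case follows by composing two conjugations.

Suppose that $X$ lies in the Lie algebra $\fl$ of a reductive subgroup. Then $X$ is isospectral in $\fl$ exactly when it is isospectral in $\g$, because $I(\fl)$ is integral over the restriction of $I(\g)$. The value of $\omega(X)$ is the same in both algebras.

\begin{Le}\label{local}
Let $X\in\g(\F[[z]])$ be isospectral.

(i) If $p\in\C\cup\{\infty\}$, then $X|_{z=0}$ is isospectral and the coefficient of $z^0$ in $\omega(X)$ is $\omega(X|_{z=0})$.

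(ii) If $p\in\F\setminus\C$, then the coefficient of $z^{-1}$ in $\omega(X)$ is zero.
\end{Le}
\begin{pf}
Fix a Borel subgroup $B$, with Lie algebra $\fb$, and a maximal torus in it. Write $X=\Ad_g\gamma$ with $\gamma\in\fb(\kk)$.

In case (i), the elements of $\kk$ have complex coefficients, so $X|_{z=0}$ is isospectral. The Cartan part of $\gamma$ has no negative powers of $z$, since it is integral over the values $f(X)$. After conjugation by $z^\chi$, with $\chi$ a sufficiently dominant cocharacter, the same is true of $\gamma$. By (\ref{gauge}), conjugating $X$ by an element of $G(\F)$ changes both sides of the assertion equally. We may thus assume $X|_{z=0}\in\fb(\F)$.

In case (ii), no element of $\C(\la)$ has a pole at $p$. Hence the elements of $\kk$ have no negative powers of $z$, and their constant terms are algebraic over $\C(p)$.

In both cases $g$ and $\gamma$ are Laurent series in some $w=z^{1/e}$. The Iwahori--Bruhat decomposition \cite{BT} gives $g=g_1n_0w^\eta g_2$. Here $n_0\in G(\C)$, $\eta$ is a cocharacter, and $g_i\in G(\F[[w]])$ with $g_i|_{w=0}\in B(\F)$. Then $\omega(X)=d\alpha$, where
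\begin{equation}
\alpha=(\gamma,g^{-1}dg)=(X,dg_1\,g_1^{-1})+(\Ad_{g_2}\gamma,\eta)\frac{dz}{ez}+(\gamma,g_2^{-1}dg_2).
\label{three}
\end{equation}

In case (i) the middle term vanishes, and $d$ acts coefficientwise. The constant term of $\alpha$ is
\[
(c_1,\tau_1^{-1}d\tau_1)+(c_2,\tau_2^{-1}d\tau_2),
\]
where $\tau_i$ is the torus part of $g_i|_{w=0}$, and $c_1,c_2$ are the Cartan parts of $X|_{z=0}$ and $\gamma|_{z=0}$. The $c_i$ have complex coordinates, so this form is closed. Thus the constant term of $\omega(X)$ is zero. The same argument for the constant series $X|_{z=0}$ gives $\omega(X|_{z=0})=0$.

In case (ii), $\de_i$ is the coefficientwise derivation minus $(\de_ip)\,\partial/\partial z$, so it commutes with taking the coefficient of $z^{-1}$. The outer terms of (\ref{three}) contain only exponents greater than $-1$. The coefficient of $z^{-1}$ in the middle term is $-e^{-1}(\gamma|_{z=0},\eta)\,dp$. This is closed, since the factor in front of $dp$ is algebraic over $\C(p)$.
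\end{pf}

\begin{Le}\label{res}
Let $a\in\g$ be semisimple with centralizer $\fl$, and let $Y_j\in\g(\F)$. Suppose that $L=a+\sum_jY_j/(\la-\la_j)$ satisfies $f(L)\in\C(\la)$ for all $f\in I(\g)$. Then the $Y_j$ and $(\sum Y_j)_{\fl}$ are isospectral, and
\[
\sum_j\omega(Y_j)=\omega\Bigl(\bigl(\textstyle\sum_jY_j\bigr)_{\fl}\Bigr).
\]
\end{Le}
\begin{pf}
Apply Lemma \ref{local} to $zL$ for $p\in\C$, and to $L$ for $p\in\F\setminus\C$. The rational function $\omega(L)$ has residue $\omega(Y_j)$ at $\la_j$, and residue zero at every other finite point. So $\sum\omega(Y_j)$ is the coefficient of $z=1/\la$ in $\omega(L)$ at infinity.

Since $\ad a$ is invertible on $\fl^\perp$, we can write $L=\Ad_g(a+zZ)$, where $g=\exp(zA+O(z^2))$, $Z\in\fl(\F[[z]])$ and $Z|_{z=0}=(\sum Y_j)_{\fl}$. As $a$ is central in $\fl$, the series $Z$ is isospectral and
\[
\omega(L)=z\,\omega(Z)+d(a+zZ,g^{-1}dg).
\]
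The coefficient of $z$ in the last term is $d(a,dA)=0$. Lemma \ref{local}(i) for $Z$ finishes the proof.
\end{pf}

We record three special cases for $X,X'\in\g(\F)$. In each line it is assumed that the invariants of the matrix on the left lie in $\C[s]$:
\begin{align}
X+sa:&\qquad \omega(X)=\omega(X_{\fl}),\label{r1}\\
X+sX':&\qquad \omega(X)+\omega(X')=\omega(X+X'),\label{r2}\\
X(s):&\qquad \omega(X)=\omega(X_0).\label{r3}
\end{align}
For the first two take $L=a+X/\la$ and $L=X/\la+X'/(\la-1)$. For the third, where $\theta$ preserves the form, take (\ref{cyc}) and use $\omega(\theta X)=\omega(X)$ and $\sum_k\theta^{-k}X=mX_0$.

\section{Additional integrals of motion}

We return to a simple $\g$ and consider one representation $W$. Call an algebra $\cB$ of $G$-invariant polynomials on $W\oplus W^*$ {\em complete} if the following two conditions hold.
\begin{itemize}
\item It is involutive and contains $f(S)$ for all $f\in I(\g)$.
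\item There is a nonempty Zariski open set such that, for every $(\F,\de_1,\de_2)$,
\begin{equation}
\Omega=\omega(S)
\label{def}
\end{equation}
at each $\F$-point of this set where all elements of $\cB$ take values in $\C$.
\end{itemize}
Here $\Omega=d(\psi^Td\phi)$ is understood as in Section 4. We refer to the $\F$-points in the second condition as {\em level points}.

\begin{Le}\label{tools}
(i) If $W'$ and $W''$ have complete algebras, then so has $W'\oplus W''$.

(ii) Let $F(\phi,X)$ and $F'(\phi,X)$ be $\g$-invariant holomorphic functions on an open subset of $W\times\g$, with $X$-gradients $A$ and $A'$ at $(\phi,S)$. Then
\[
\{F(\phi,S),F'(\phi,S)\}=-(S,[A,A']).
\]

(iii) Let $(\phi,\psi)$ be an $\F$-point with $S$ isospectral and $\phi=g\phi^0$, where $g\in G(\F)$ and $\phi^0\in W$. Then $X=\Ad_g^{-1}S$ is orthogonal to the stabilizer $\g_{\phi^0}$, and
\[
\Omega=\omega(S)-\omega(X).
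\]
\end{Le}
\begin{pf}
(i) Adjoin to the two algebras the coefficients of all $f(S'+sS'')$. The result is involutive by Lemma \ref{inv}(i). Since $S=S'+S''$, it is complete by (\ref{r2}).

(ii) The components of $\phi$ commute, so the bracket is
\[
(S,[A,A'])+\partial_\phi F\cdot\rho(A')\phi-\partial_\phi F'\cdot\rho(A)\phi.
\]
By invariance, $\partial_\phi F\cdot\rho(A')\phi=-(A,[A',S])=-(S,[A,A'])$. In the same way $\partial_\phi F'\cdot\rho(A)\phi=(S,[A,A'])$.

(iii) We have $X=S(\phi^0,g^{-1}\psi)$, so the orthogonality follows from (\ref{moment}). Moreover $\psi^Td\phi=(X,g^{-1}dg)$, and (\ref{gauge}) applies.
\end{pf}

The irreducible representations of simple groups whose generic stabilizer $G_\phi$ is larger than the kernel were classified by Elashvili and A.~M.~Popov. The list, including the component groups, is in the summary table of \cite{PV} and in \cite[Tables 1.1--1.3]{GL}; for the embeddings see also \cite{SK,GV}. It shows that, up to an automorphism of $\g$, every irreducible $W$ belongs to one of the following four classes. The subscript $0$ on a tensor space denotes its traceless part.

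\medskip\noindent{\bf (A)} {\em A Borel subgroup of $G\times\C^*$ has a dense orbit in $W$.} By \cite{Kac}, this holds for the trivial representation; $\C^n$, $S^2\C^n$ and $\Lambda^2\C^n$ for $SL_n$; the vector representations of $SO_n$ and $Sp_{2n}$; the (half-)spin representations of $Spin_7$, $Spin_9$ and $Spin_{10}$; $\C^7$ for $G_2$; and $\C^{27}$ for $E_6$.

\medskip\noindent{\bf (B)} {\em The generic stabilizer lies in a Levi subgroup and contains its derived group.} With a maximal torus as the Levi subgroup, this covers all $W$ for which $G_\phi$ is central, the adjoint representations, and $S^3\C^2$, where $G_\phi=\mathbb Z_3$. It also covers the following cases. In each, $G_\phi$ is, modulo the kernel, the derived group of a Levi subgroup, of the type shown.
\[
\begin{array}{c|cccccc}
G&SL_6&Sp_6&Spin_{11}&Spin_{12}&Spin_{13}&E_7\\
W&\Lambda^3\C^6&\Lambda_0^3\C^6&\C^{32}&\C^{32}&\C^{64}&\C^{56}\\
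G_\phi&A_2A_2&A_2&A_4&A_5&A_2A_2&E_6
\end{array}
\]

\noindent{\bf (C)} {\em There is a $\mathbb Z_m$-graded simple Lie algebra $\tg$ with $\tg_0=\g$ and $\tg_1=W$, as in the following table} (see \cite{Vin,Kac}). Here the generic stabilizer is finite or semisimple.
\[
\begin{array}{c|cccccccc}
\g&{\rm so}_n&{\rm sp}_{2n}&F_4&{\rm sp}_8&{\rm sl}_8&{\rm so}_{16}&{\rm sl}_3&{\rm sl}_9\\
W&S_0^2\C^n&\Lambda_0^2\C^{2n}&\C^{26}&\Lambda_0^4\C^8&\Lambda^4\C^8&\C^{128}&S^3\C^3&\Lambda^3\C^9\\
\tg&{\rm sl}_n&{\rm sl}_{2n}&E_6&E_6&E_7&E_8&{\rm so}_8&E_8\\
m&2&2&2&2&2&2&3&3
\end{array}
\]

\noindent{\bf (D)} {\em Three further cases.} In each, $G\times\C^*$ has a dense orbit $\{\Delta\ne0\}$, where $\Delta$ is a homogeneous $G$-invariant of positive degree \cite{SK}. The generic stabilizer $\fh=\g_\phi$ lies in the fixed algebra $\fk$ of an involution of $\g$. The last two columns give decompositions into irreducible $\fh$-modules.
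\[
\begin{array}{cc|cc|cc}
\g&W&\fk&\fh&\fq=\fk\cap\fh^\perp&\fk^\perp\\ \hline
{\rm sl}_7&\Lambda^3\C^7&{\rm so}_7&G_2&7&27\\
{\rm sl}_8&\Lambda^3\C^8&{\rm so}_8&\ad{\rm sl}_3&10+10^*&8+27\\
{\rm so}_{14}&\C^{64}&{\rm so}_7\oplus{\rm so}_7&G_2\oplus G_2&(7,1)+(1,7)&(7,7)
\end{array}
\]
In the second row, $\fh$ is the fixed algebra of an automorphism of ${\rm so}_8$ of order three, namely the one appearing in (C).

\begin{thm}\label{complete}
Every finite dimensional representation $W$ of a simple Lie algebra has a complete algebra $\cB$. If $W$ is the complexification of a real representation of a real form of $\g$, then $\cB$ can be chosen stable under complex conjugation.
\end{thm}
\begin{pf}
By Lemma \ref{tools}(i) we may take $W$ irreducible. Twisting $\rho$ by an automorphism of $\g$ does not affect completeness. We treat the four classes and then the real structure.

\medskip\noindent{\em Class (A).} Let $\cB$ be generated by all $f(S)$ and $\psi^T\phi$. It is involutive. The group $G\times\C^*$, with Lie algebra $\hat\g$, has the moment map $\hat S=(S,\psi^T\phi)$. Since its Borel subgroup has a dense orbit in $W$, its generic orbits in $T^*W$ are coisotropic \cite{Knop}. That is, on a dense open set of points $y=(\phi,\psi)$,
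\[
\ker d_y\hat S=(\hat\g y)^\perp\subset\hat\g y.
\]
At a level point, $\de_iS=[A_i,S]$ and $\de_i(\psi^T\phi)=0$. Thus $\de_iy-A_iy\in\ker d_y\hat S$, and so $\de_iy\in\hat\g(\F)y$. After changing the choice of $A_i$, we have
\[
\de_i\phi=(\rho(A_i)+c_i)\phi,\qquad \de_i\psi=-(\rho(A_i)+c_i)^T\psi
\]
with scalars $c_i$. Hence $\Omega=\psi^T\rho([A_2,A_1])\phi=\omega(S)$.

\medskip\noindent{\em Classes (B) and (C).} The generic stabilizer is reductive, so generic orbits are closed by V.~L.~Popov's criterion \cite{Pop}. Consequently generic level sets of $\C[W]^G$ are single orbits. We first choose a covariant, that is, an equivariant polynomial map $C:W\to\tg$.

In class (C), let $C$ be the inclusion, and normalize the Killing form of $\tg$ to extend the form of $\g$. An element of $\tg_1$ has a closed orbit exactly when it is semisimple \cite{Vin}, so $C(\phi)$ is generically semisimple. Identifying $W^*$ with $\tg_{-1}$, we have $S=[\phi,\psi]$.

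In class (B), put $\tg=\g$. We claim that $C$ can be chosen so that, for generic $\phi$,
\begin{equation}
C(\phi)\text{ is semisimple, and its centralizer }\fl\text{ satisfies }[\fl,\fl]\subset\g_\phi.
\label{cov}
\end{equation}
Fix a generic $\phi^*$, with Levi subalgebra $\fl^*$ as in (B), and a central element $a^*\in\fl^*$ whose centralizer is $\fl^*$. Since $G_{\phi^*}$ fixes $a^*$, the map $g\phi^*\mapsto\Ad_ga^*$ is well defined on the closed orbit $G\phi^*$. Extend it to a polynomial map on $W$ and average over a maximal compact subgroup. This gives a covariant $C$.

The multiplicity of the eigenvalue $0$ of $\ad C(\phi)$ is at most $\dim\fl^*$ at $\phi^*$, and hence for generic $\phi$. For such $\phi$, let $\fl'$ be the corresponding conjugate of $\fl^*$, and put $\fh'=[\fl',\fl']\subset\g_\phi$. By equivariance, $C(\phi)$ and its Jordan components $a_s,a_n$ commute with $\fh'$. The centre of $\fl'$ is a Cartan subalgebra of the centralizer of $\fh'$. After conjugating $\fl'$ by this centralizer, we may therefore assume that $a_s$ is central in $\fl'$. The multiplicity bound then shows that the centralizer of $a_s$ is $\fl'$. The nilpotent element $a_n$ lies in $\fh'$ and commutes with it, so $a_n=0$. This proves (\ref{cov}).

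In both classes let $\cB$ be generated by $\C[W]^G$, all $f(S)$, and the coefficients in $s$ of
\begin{equation}
\tilde f\bigl(S(\phi,\psi)+s\,C(\phi)\bigr),\qquad \tilde f\in I(\tg).
\label{new}
\end{equation}
For fixed $\phi$, the functions $\tilde f(X+sC(\phi))$ are in involution on $\g$ by Lemma \ref{inv}(i),(ii). Hence $\cB$ is involutive by Lemma \ref{tools}(ii).

At a level point all invariants of $\phi$ lie in $\C$. So $\phi=g\phi^0$ with $g\in G(\F)$ and $\phi^0\in W$ generic. Put $X=\Ad_g^{-1}S$ and $a=C(\phi^0)$, and let $\fl$ be the centralizer of $a$ in $\tg$. The invariants of $X+sa$ lie in $\C[s]$, so $\omega(X)=\omega(X_{\fl})$ by (\ref{r1}). In class (B), $X$ is orthogonal to $[\fl,\fl]$, so $X_{\fl}$ is central in $\fl$. In class (C), $X=[a,g^{-1}\psi]$, so $X_{\fl}=0$. In both cases $\omega(X)=0$, and Lemma \ref{tools}(iii) gives (\ref{def}).

\medskip\noindent{\em Class (D).} Fix $\phi^0$ with $\Delta(\phi^0)\ne0$, and let $\hat H\subset G$ be the stabilizer of the line $\C\phi^0$. Its Lie algebra is $\fh$. Let $\cZ\subset\C[\g]$ be generated by the coefficients of
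\[
f(X_{\fk}+sX_{\fk^\perp}),\qquad f\in I(\g),
\]
and, for ${\rm sl}_8$ only, also by those of
\[
f'(Y_0+sY_1+s^2Y_2),\qquad f'\in I(\fk),
\]
where the $Y_i$ are the components of $Y=X_{\fk}$ in the $\mathbb Z_3$-grading. Each family is involutive by Lemma \ref{inv}(iii). The first is $\fk$-invariant and so commutes with all functions of $X_{\fk}$. Thus $\cZ$ is involutive, and its elements are $\fh$-invariant.

Let $\cZ'$ be the restriction of $\cZ$ to $\fh^\perp$. There $Y_0=0$, and the second family consists of the bihomogeneous components of $f'(Y_1+Y_2)$ for homogeneous $f'$. The group $\hat H$ normalizes $\fh$. By the table, it preserves $\fk$ and permutes the irreducible summands of $\fq$. Hence it acts on $\cZ'$, through its finite group of components. In particular $\cZ'$ is integral over the subalgebra $\cZ''$ of $\hat H$-invariants. For $P\in\cZ''$ the formula
\[
\tilde P(\phi,\psi)=P\bigl(\Ad_g^{-1}S(\phi,\psi)\bigr),\qquad \phi\in\C^*g\phi^0,
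\]
defines a $G$-invariant regular function on $\{\Delta\ne0\}\times W^*$. Let $\cB$ consist of the polynomials in the algebra generated by $\Delta^{\pm1}$ and all $\tilde P$. It contains $\Delta$, all $f(S)$, and $\Delta^e\tilde P$ for large $e$.

To check involutivity, extend $P$ to some $Q\in\cZ$. For $\phi$ near $\phi^0$, choose $g$ near the identity. Then $Q(\Ad_g^{-1}X)$ is a well defined $\g$-invariant function of $(\phi,X)$, because $Q$ is $\fh$-invariant. By Lemma \ref{tools}(ii), the functions $\tilde P$ and $\Delta$ commute for such $\phi$, and hence wherever they are defined.

At a level point with $\Delta\ne0$ we have $\phi=g\,c\phi^0$, and $c\in\C^*$ since $\Delta(\phi)\in\C$. Put $X=\Ad_g^{-1}S\in\fh^\perp(\F)$. All elements of $\cZ''$, and hence of $\cZ'$, take complex values at $X$. By (\ref{r3}), $Y=X_{\fk}\in\fq(\F)$ is isospectral and $\omega(X)=\omega(Y)$.

For ${\rm sl}_8$, a second use of (\ref{r3}) gives $\omega(Y)=\omega(Y_0)=0$. In the other two cases, each seven dimensional component of $Y$ has its square length in $\C$. The group $G_2$ is transitive on the nonzero vectors of $\C^7$ of any given square length. Thus $Y=\Ad_bY^0$ with $b\in\hat H(\F)$ and $Y^0\in\fq$. Since $Y^0\perp\fh$, we get $\omega(Y)=d(Y^0,b^{-1}db)=0$. Lemma \ref{tools}(iii) again gives (\ref{def}).

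\medskip\noindent{\em Real structure.} Decompose $W$ into irreducible summands stable under conjugation and pairs $W'\oplus\overline{W'}$. On a pair, use a complete algebra for $W'$ and its conjugate. The construction in Lemma \ref{tools}(i) is symmetric in the two summands and commutes with conjugation. So it suffices to consider an irreducible $W$.

Class (A) involves no choice. In class (B), we used only the multiplicity bound for $\ad C(\phi^*)$. This is a nonempty Zariski open condition on the covariants of a suitable bounded degree, so some real covariant satisfies it.

In class (C), consider the form $(\phi,\phi')$ on $W$ if $m=2$, and the alternating form $([\phi,\phi'],\phi'')$ if $m=3$. It is the only invariant form of its kind up to a factor. For $m=3$ this holds because $\Lambda^2W$ is the sum of $W^*$ and one irreducible module, of dimension $35$ or $3402$. Rescale the identification $W=\tg_1$ to make the form real. Then all brackets in $\tg=\g\oplus W$ or $\g\oplus W\oplus W^*$ are real; for the bracket of $W^*=[W,W]$ with itself, use the Jacobi identity. Hence the family (\ref{new}) is stable under conjugation.

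In class (D), take $\phi^0$ real. Conjugation then preserves $\hat H$ and $\fk$ and permutes the summands of $\fq$. It therefore preserves $\cZ''$ and $\cB$.
\end{pf}

\section{Liouville integrability and involutive solutions}

We say that the data are real if the $\la_j$ are real, $J$, $\Gamma$ and $h$ lie in a real form $\g_\R$ on which $(\cdot,\cdot)$ is real, and each $\rho_j(\g_\R)$ consists of real matrices. The main result is the following.

\begin{thm}\label{main}
Let $\g$ be any simple Lie algebra, let $N\ge1$, and let $W_1,\dots,W_N$ be any finite dimensional representations. There are $\ell=\sum\dim W_j$ functionally independent polynomials in involution on $M$ which are integrals of motion of the spatial system (\ref{nx}) and of all the temporal systems (\ref{nt}). Thus all these systems are Liouville integrable. For real data the polynomials can be chosen real, and they are independent on a dense open subset of $\R^{2\ell}$.
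\end{thm}
\begin{pf}
Choose complete algebras $\cB_j$ for the $W_j$, and let $\cA$ be generated by $\cG,\cB_1,\dots,\cB_N$. The elements of $\cB_j$ commute with the components of every $S_i$, and with $\cB_i$ for $i\ne j$. Hence $\cA$ is involutive. By Theorem \ref{ham} it consists of integrals of (\ref{nx}) and (\ref{nt}).

Let $E_1,\dots,E_r\in\cA$ be a transcendence basis. These polynomials are functionally independent and in involution, so $r\le\ell$. Choose a point where their differentials are independent and which lies in the product of the open sets attached to the $\cB_j$. Let $\Sigma$ be the irreducible component of the level set through this point. Its dimension is $2\ell-r$. Every $E\in\cA$ satisfies $dE\wedge dE_1\wedge\dots\wedge dE_r=0$ and is therefore constant on $\Sigma$.

Let $\F$ be the algebraic closure of $\C(\Sigma)$. The generic point of $\Sigma$ is a level point for each $\cB_j$, and there $f(L)\in\C(\la)$ for all $f\in I(\g)$. The centralizer of $\Gamma$ is the abelian algebra $\ft$. By (\ref{def}) and Lemma \ref{res},
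\[
\Omega|_\Sigma=\sum_j\omega(S_j)=\omega\Bigl(\bigl(\textstyle\sum_jS_j\bigr)_{\ft}\Bigr)=0.
\]
So $\Sigma$ is isotropic. This gives $2\ell-r\le\ell$, and hence $r=\ell$.

For real data, $\cA$ can be taken stable under conjugation, and the $E_i$ can then be chosen real. A nonzero minor of their Jacobian matrix is nonzero on a dense open subset of $\R^{2\ell}$.
\end{pf}

For the usual AKNS hierarchy the integrals can be listed without any classification. Take $\g={\rm sl}(2)$, $(X,Y)={\rm tr}\,XY$ and $J=\Gamma={\rm diag}(-1,1)$. Let every $W_j$ be the space $W$ of binary forms of degree $k$, so that (\ref{sp}) is a $(k+1)\times(k+1)$ spectral problem. Put
\[
2\,{\rm tr}\,L(\la)^2=4+\sum_{m\ge1}F_m\la^{-m},\qquad \bar F_j=\psi_j^T\phi_j.
\]
For $k=2$ these are the integrals of \cite{MFO}. The sum over $m$ is a polynomial of degree less than $2N$ divided by $\prod(\la-\la_j)^2$, so $F_1,\dots,F_{2N}$ generate $\cG$. At most $3N$ of the $F_m$ and $\bar F_j$ are thus independent, whatever $k$ is. Identify ${\rm sl}(2)$ equivariantly with the binary quadratic forms, and let $R(\phi,S)$ be the resultant of the forms $\phi$ and $S$.

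\begin{thm}
Let $N\ge1$. For $k=2$, the $3N$ integrals $F_1,\dots,F_{2N},\bar F_1,\dots,\bar F_N$ are independent and in involution. For $k\ge3$, let $I_1,\dots,I_{k-2}$ be any algebraically independent invariants of the binary form of degree $k$. Then the $(k+1)N$ polynomials
\[
F_m\ \ (1\le m\le2N),\qquad I_i(\phi_j),\quad R(\phi_j,S_j)\ \ (1\le i\le k-2,\ 1\le j\le N)
\]
are independent integrals in involution of (\ref{nx}) and (\ref{nt}).
\end{thm}
\begin{pf}
The proof of Theorem \ref{main} shows that $\cA$ has transcendence degree $(k+1)N$ for any complete $\cB_j$. Also $(S_j,S_j)\in\cG$. For $k=2$ we are in class (A), and the listed functions generate $\cA$.

For $k\ge3$ it suffices to show that $(S,S)$, the $I_i(\phi)$ and $R(\phi,S)$ generate a complete algebra. They are in involution by Lemma \ref{tools}(ii). The generic stabilizer is finite, so generic orbits are closed and $\C[W]^G$ has transcendence degree $k-2$. Hence, on a suitable open set, all invariants of $\phi$ lie in $\C$ once the $I_i$ do. At a level point we can therefore write $\phi=g\phi^0$, and $X=\Ad_g^{-1}S$ satisfies
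\[
(X,X)=c_1\ne0,\qquad R(\phi^0,X)=c_2,\qquad c_1,c_2\in\C.
\]
The function $R(\phi^0,\cdot)$ is a product of $k$ nonzero linear forms. It has zeros on the irreducible quadric $(X,X)=c_1$ without vanishing there identically. So $X$ lies on a curve defined over $\C$. Then $\de_1X$ and $\de_2X$ are linearly dependent, and $\omega(X)=0$. Lemma \ref{tools}(iii) gives completeness.
\end{pf}

For the $4\times4$ problem, for example, the additional integrals are the discriminants of the cubics $\phi_j$ and the resultants $R(\phi_j,S_j)$.

We finally return to the soliton equations for a general $\g$. Denote by $g_H^t$ the local flow of a Hamiltonian $H$.

\begin{thm}
For any initial point $y\in M$, the function $u(x,t)=\tilde u\bigl(g^x_{H_{J,1}}g^t_{H_{h,n}}y\bigr)$ is an involutive solution of $u_t=K_{h,n}$.
\end{thm}
\begin{pf}
The two flows commute, since their Hamiltonians lie in $\cG$. By the proof of Theorem \ref{ham}, $V_h=\hat V_h$ commutes with $L=\sum_{i\ge0}L_i\la^{-i}$. Therefore
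\[
\Bigl(\sum_jS_j\Bigr)_t=\sum_j[V_h^{(n)}(\la_j),S_j]=\sum_{i=0}^n[V_{h,i},L_{n+1-i}]=[\Gamma,V_{h,n+1}].
\]
Now (\ref{barg}) gives $[\Gamma,u_t]=[\Gamma,K_{h,n}]$, and $\ad\Gamma$ is injective on $\fm$.
\end{pf}

\section{Conclusions and remarks}

Binary nonlinearization of the AKNS hierarchy of a simple Lie algebra yields Liouville integrable systems in every representation. The integrals are of two kinds. The spectral invariants couple the different eigenvalues, while each algebra $\cB_j$ depends on one representation only, and not on $J$, $\Gamma$ or the eigenvalues.

It was asked in \cite{MFO} whether the systems obtained from different Lax pairs of one hierarchy are related. For Lax pairs which differ by the representation, the moment map picture of \cite{AHP} gives the relation. All the spatial systems project onto the same Gaudin system $S_{jx}=[\la_jJ+\tilde u,S_j]$, and likewise for the temporal systems. For binary forms of any degree $k\ge1$ the complex moment map is onto, because its image is $G$-stable and, taking $\phi$ of highest weight, contains a Borel subalgebra. Hence all the $(k+1)\times(k+1)$ problems produce the same complex solutions of the AKNS equations.

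The simplicity of $\g$ is essential only for the list (A)--(D). We have not proved Theorem \ref{complete} for all representations of semisimple algebras, nor its analogue for the symplectic representations used in mono-nonlinearization. A proof which avoids the classification of generic stabilizers would be of interest for both questions.

\end{document}
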